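\documentstyle[aps,multicol]{revtex}

\begin{document}
\title{Bounds on odd derivative moments in turbulent shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We separate exactly the effects of intermittency and anisotropy on
the odd moments of the transverse velocity derivative in
homogeneous shear flows. Each odd moment has an inherited part,
fixed by the even statistics of the filtered derivative. The ratio
of the full moment to this part is bounded, uniformly in the
order, by the asymmetry of one conditional average. We prove sharp
upper and lower bounds on the inherited part, using no closure or
cascade model. If intermittency grows towards small scales and the
asymmetry at each scale is linear in the shear, Lumley's inverse
Reynolds number law bounds the ratio of each odd moment to the
next even one, up to a logarithm. If there is no such asymmetry,
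intermittency forces the high odd moments to diverge while the
probability density becomes symmetric at the fastest possible
rate. For self-similar statistics we obtain the coefficient of
Lumley's law at every order.
\end{abstract}

\begin{multicols}{2}
\section{Introduction}
Local isotropy \cite{K41} means that the small scales of
turbulence keep no record of the directions preferred by the large
ones. It is still not settled how fast this record is lost as the
Reynolds number grows, or which statistic should be used to read
it.

The simplest flow in which to ask the question has the mean
velocity $Sy\,{\bf e}_x$, with a constant $S>0$. Let $u$ be the
streamwise fluctuation, $u'$ its root-mean-square value, and
$\sigma$ that of $\partial u/\partial y$. The usual indicators are
the moments
\begin{equation}
M_n=\langle(\partial u/\partial y)^n\rangle/\sigma^n
\end{equation}
of odd order, which vanish under mirror symmetry. We reserve the
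letter $k$ for odd orders, $k\ge3$. The shear will be measured by
\begin{equation}
s=\frac{S}{\sigma}\approx\frac{15}{\sqrt2}\,\frac{S^*}{R_\lambda},
\qquad S^*=\frac{Su'^2}{\epsilon}.
\label{s}
\end{equation}
Here $R_\lambda$ is the Taylor microscale Reynolds number and
$\epsilon$ the dissipation rate. The approximate form uses the
customary estimate $\sigma^2\approx2\epsilon/15\nu$, where $\nu$ is
the viscosity.

Lumley's argument \cite{Lumley} gives $M_k\propto s$ for all $k$.
Ferchichi and Tavoularis \cite{FT} found their measurements
compatible with local isotropy. Shen and Warhaft \cite{SW},
however, found that $M_3$ falls only as $R_\lambda^{-0.5}$, that
$M_5$ does not fall, and that $M_7$ rises.

Schumacher, Sreenivasan and Yeung \cite{SSY} argued that such
trends need not signal lasting anisotropy. They showed from data
that the odd moments decay when normalized by neighboring even
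moments, and that $S^*$ matters as well as $R_\lambda$. Their
separation of intermittency from anisotropy was approximate, and
their decay rates were fitted. Related observations appear in
Refs.~\cite{BV,Celani}.

Other work has followed three routes. The SO(3) decomposition
\cite{BP} assigns separate exponents to the anisotropic sectors.
These can be computed perturbatively for passive fields
\cite{Antonov}, but at high orders must be measured for the
velocity. Linear response theory \cite{KY} and the transport
equations for derivative moments \cite{TAD} refine the role of the
shear parameter. Finally, a ramp-cliff model for scalars
\cite{Buaria} has been extended to shear flows \cite{fronts} by
postulating fronts that are $R_\lambda^{1/4}$ Kolmogorov lengths
thick. To our knowledge, none of these approaches bounds the odd
moments of a general flow, from both sides, by its even
statistics.

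Our purpose is to obtain such bounds. They concern the total
derivative $g=S+\partial u/\partial y$. We construct numbers $I_k$,
which depend only on the distributions of the magnitude of the
filtered derivative, such that
\begin{equation}
K_-I_k\le\langle g^k\rangle\le K_+I_k ,
\label{main1}
\end{equation}
\begin{equation}
S\,\frac{\langle|g|^k\rangle}{\langle|g|\rangle}\le I_k\le
S\,\frac{\langle g^{k+1}\rangle}{\langle g^2\rangle}.
\label{main2}
\end{equation}
The factors $K_\pm$ do not depend on $k$, and equal one when a
certain conditional average is even. Only the last inequality
needs a physical hypothesis, namely that intermittency does not
weaken towards small scales.

In Sec.~II we derive an exact equation in scale and prove the
bounds that need no such hypothesis. In Sec.~III we treat growing
intermittency and the self-similar limit. In Sec.~IV the results
are expressed in terms of $R_\lambda$ and $S^*$ and compared with
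the reported trends.

\section{Inherited versus generated asymmetry}

\subsection{An exact equation in scale}
At a fixed instant, smooth $g$ with a Gaussian filter,
$g_\ell=\exp(\ell^2\nabla^2)g$. The variable $\tau=-\ell^2$ runs
from $-\infty$ at the largest scales to $0$ for the unfiltered
field. Let $P(\xi,\tau)$ be the probability density of $g_\ell$,
and put
\begin{equation}
\chi(\xi,\tau)=\langle|\nabla g_\ell|^2\,|\,g_\ell=\xi\rangle,
\qquad m_n=\langle|g_\ell|^n\rangle .
\end{equation}
We assume throughout that $g$ is statistically homogeneous, that
its moments and $\langle|\nabla g|^2\rangle$ are finite, and that
$g_\ell\to S$ in mean square as $\ell\to\infty$. We also assume
that $P$ and $\chi$ are smooth and positive for all real $\xi$ and
all $\tau\le0$.

Since $\partial_\tau g_\ell=-\nabla^2g_\ell$, homogeneity gives
$\partial_\tau\langle\psi(g_\ell)\rangle=
\langle\psi''(g_\ell)|\nabla g_\ell|^2\rangle$ for any test
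function $\psi$. With primes for $\xi$-derivatives, this says that
\begin{equation}
\partial_\tau P=(\chi P)''.
\label{fp}
\end{equation}
Equation (\ref{fp}) is the familiar equation for the density of a
diffusing scalar \cite{Pope,SY}, read in the direction of
decreasing scale, in which it is an ordinary diffusion equation.
The use of the filter width as a time follows Johnson
\cite{Johnson}. Unlike the Fokker-Planck description of increments
\cite{FP}, Eq.~(\ref{fp}) assumes no Markov property.

Write $J=\chi P$ and form the even and odd combinations
$P_\pm(\xi)=P(\xi)\pm P(-\xi)$ and $J_\pm(\xi)=J(\xi)\pm J(-\xi)$.
Then $P_+$ on $\xi\ge0$ is the density of $|g_\ell|$. With
$D=J_+/P_+$ we have $J_-=DP_-+r$, where
\begin{equation}
r=\frac{2P(\xi)P(-\xi)}{P(\xi)+P(-\xi)}\,[\chi(\xi)-\chi(-\xi)].
\label{r}
\end{equation}
For $\xi>0$, $r$ measures how much more active the eddies of size
$\ell$ are where the local shear is $+\xi$ than where it is
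$-\xi$. We call it the asymmetry generated at that scale. Since
the conditioning is on one component, $r$ includes any asymmetry
passed on through the other components. It can vanish although $P$
is not even. For a Gaussian field, for instance, $\chi$ does not
depend on $\xi$, so $r=0$ for every $S$.

We need three elementary facts about the transform
\begin{equation}
C[Q](\xi)=\int_\xi^\infty(\zeta-\xi)\,Q(\zeta)\,d\zeta ,
\qquad \xi\ge0 .
\end{equation}
We abbreviate $C_\pm=C[P_\pm]$.

(i) Suppose that $\partial_\tau Q=N''$, with $|Q|\le P_+$ and
$|N|\le J_+$. Then $\partial_\tau C[Q]=N$. To see this, test the
equation with $(\zeta-\xi)_+$, cut off smoothly between $X$ and
$2X$. The second derivative of the test function is
$\delta(\zeta-\xi)+O(1/X)$. The error vanishes as $X\to\infty$
because $\int_0^\infty J_+\le\langle|\nabla g|^2\rangle$. In
particular,
\begin{equation}
\partial_\tau C_+=J_+,\qquad \partial_\tau C_-=DC_-''+r,
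\label{C}
\end{equation}
with $C_-(0,\tau)=S$. The first relation is known in another
context as Dupire's formula \cite{Dupire}. It shows that $J_+$ and
$D$ are determined by the distributions of $|g_\ell|$.

(ii) Suppose that $|Q|\le P_+$ and $\int_0^\infty\xi Q\,d\xi=S$.
Then
\begin{equation}
0\le C_+-C[Q]\le\int_0^\infty\zeta\,(P_+-Q)\,d\zeta=m_1-S .
\end{equation}
The transforms of any two such functions therefore differ by at
most $m_1-S$, which tends to zero as $\tau\to-\infty$. Moreover,
$|C[Q]|\le C_+(\xi,\tau)\le C_+(\xi,0)$, so $C[Q]\to0$ as
$\xi\to\infty$, uniformly in $\tau$.

(iii) Let $W$ be continuous for $\xi\ge0$, $\tau\ge\tau_0$, and
let $\partial_\tau W\le DW''$ for $\xi>0$, $\tau>\tau_0$. Suppose
that $W(0,\tau)\le0$, and that the positive part of $W$ tends to
zero as $\xi\to\infty$, uniformly in $\tau$. Then
\begin{equation}
W\le\max\{0,\ \sup_\xi W(\xi,\tau_0)\}.
\end{equation}
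Otherwise $W-\delta(\tau-\tau_0)$, for a small number $\delta>0$,
would attain its maximum at a point with $\xi>0$ and
$\tau>\tau_0$. There $W''\le0$ and $\partial_\tau W\ge\delta$,
which is a contradiction. The argument also works if
$\partial_\tau$ is read as the upper left derivative.

\subsection{The inherited part}
We now construct the odd part $hP_+$ that the density would have
if no asymmetry were generated at any scale. We require $h$ to be
odd, with $|h|\le1$ and
\begin{equation}
\partial_\tau(hP_+)=(hJ_+)'',\qquad
\int_0^\infty\xi\,hP_+\,d\xi=S .
\label{hdef}
\end{equation}
Since $\partial_\tau P_+=J_+''$, the differential equation is
equivalent to
\begin{equation}
\partial_\tau h=Dh''-2Vh',\qquad V=-J_+'/P_+ .
\label{h}
\end{equation}
{\it There is exactly one such $h$ on $-\infty<\tau\le0$, and it
is nondecreasing in $\xi$.}

To prove this, begin at a finite $\tau_0$. Choose a smooth, odd,
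nondecreasing function $\phi$ that is concave for positive
arguments and equals 1 beyond the argument 1. As $b$ goes from 0
to $\infty$, $\int_0^\infty\xi\phi(b\xi)P_+d\xi$ rises
continuously from 0 to $m_1>S$. Fix $b$ so that it equals $S$ at
$\tau_0$.

Solve Eq.~(\ref{h}) on $|\xi|\le X$, where $X>1/b$, with initial
value $\phi(b\xi)$ and with $h'(\pm X)=0$. This problem is
uniformly parabolic, with smooth and compatible data. Its solution
is smooth and odd, and $|h|\le1$ by the maximum principle. The
derivative $h'$ solves a homogeneous linear parabolic equation
with zero boundary values and nonnegative initial values, so
$h'\ge0$.

By the local Schauder estimates \cite{Friedman}, a subsequence of
these solutions converges, with derivatives, as $X\to\infty$. Call
the limit $h_{\tau_0}$. Fact (i) at $\xi=0$, where
$h_{\tau_0}=0$, shows that the integral in Eq.~(\ref{hdef}) keeps
the value $S$. A further subsequence with $\tau_0\to-\infty$ gives
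$h$, and the integral condition survives by dominated convergence.

For any solution of Eq.~(\ref{hdef}) with $|h|\le1$, fact (i)
shows that $C_h=C[hP_+]$ obeys
\begin{equation}
\partial_\tau C_h=DC_h'',\qquad C_h(0,\tau)=S .
\label{Ch}
\end{equation}
The difference of two such transforms vanishes by (ii) and (iii).
This proves uniqueness.

The inherited moments are defined by
\begin{equation}
I_k=\int_0^\infty\xi^k\,hP_+\,d\xi .
\end{equation}
By construction, they depend only on $S$ and on the distributions
of $|g_\ell|$.

\subsection{Bounds valid for all flows}
Under the probability density $\xi P_+/m_1$ on $\xi\ge0$, the
function $h$ has mean $S/m_1$. Two nondecreasing functions of one
variable have nonnegative covariance. Pairing $h(\zeta)$ with
$\zeta^{k-1}$, and then with $(1-\xi/\zeta)_+$, we find
\begin{equation}
I_k\ge S\,m_k/m_1,\qquad C_h\ge S\,C_+/m_1 .
\label{low}
\end{equation}
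The first inequality is the left half of Eq.~(\ref{main2}). Next,
$\xi hP_+/S$ is also a probability density. Jensen's inequality
and $h\le1$ therefore give
\begin{equation}
S\,(I_3/S)^{(k-1)/2}\le I_k\le S^{1/k}\,m_{k+1}^{1-1/k}.
\label{jensen}
\end{equation}
Equations (\ref{Ch}), (\ref{low}) and (\ref{jensen}) hold equally
for $h_{\tau_0}$ when $\tau\ge\tau_0$.

To pass to the true moments, choose any outer scale $\ell_0$, put
$\tau_0=-\ell_0^2$, and define
\begin{equation}
K_+(\tau)=\sup_{\xi\ge0}\frac{C_-}{C_h}\bigg|_{\tau_0}
+\int_{\tau_0}^{\tau}\sup_{\xi\ge0}\frac{r}{C_h}\,d\tau' .
\label{Kpm}
\end{equation}
Define $K_-$ in the same way with infima. The choice
$\ell_0=\infty$ is allowed, with the first term replaced by 1. If
a factor is infinite, the corresponding bound is empty. At $\xi=0$
we have $C_-=C_h$ and $r=0$, so $K_-\le1\le K_+$.

Now put $W=C_--K_+(\tau)C_h$. Equations (\ref{C}) and (\ref{Ch})
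give
\begin{equation}
\partial_\tau W-DW''=r-C_h\,\partial_\tau K_+\le0 .
\label{super}
\end{equation}
Also $W\le0$ at $\xi=0$ and at $\tau_0$. For $\ell_0=\infty$ the
latter statement is replaced by $W\le m_1-S\to0$, from (ii). Hence
$W\le0$ by (iii). The same argument applies to $K_-C_h-C_-$, and
so $K_-C_h\le C_-\le K_+C_h$. Because
\begin{equation}
\int_0^\infty\xi^kQ\,d\xi=k(k-1)\int_0^\infty\xi^{k-2}C[Q]\,d\xi ,
\label{mom}
\end{equation}
Eq.~(\ref{main1}) follows for all $k$ at once, with
$K_\pm=K_\pm(0)$. This is the first result.

Some special cases deserve mention. Taking $\ell_0=\infty$, we
have $K_-=1$ if $r\ge0$ for $\xi>0$, and $K_+=1$ if $r\le0$. If
$r=0$ only below $\ell_0$, the factors $K_\pm$ are set by the
large scales alone. In that case $K_-\ge c$ whenever
$C_-\ge cC_+$ at $\ell_0$ with $c>0$, because $C_h\le C_+$. If
$r=0$ at all scales, then $P_-=hP_+\ge0$ for $\xi>0$, and
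\begin{equation}
\frac{\int_0^\infty\xi\,|P(\xi)-P(-\xi)|\,d\xi}
{\int_0^\infty\xi\,[P(\xi)+P(-\xi)]\,d\xi}=\frac{S}{m_1}.
\label{tv}
\end{equation}
For any density with mean $S$ the numerator is at least $S$. A
flow with $r=0$ is thus as nearly symmetric, in this measure, as
its mean shear permits.

\section{Intermittency effects in two cases}

\subsection{Growing intermittency}
The function $V$ has a simple meaning. Since
$\partial_\tau P_++(VP_+)'=0$, it is the speed at which a quantile
of $|g_\ell|$ moves as the scale decreases. We say that
intermittency grows if
\begin{equation}
(V/\xi)'\ge0\qquad\mbox{for }\xi>0 .
\label{star}
\end{equation}
Equivalently, the ratio of a higher quantile to a lower one never
falls as $\ell$ decreases. This is the star ordering of
reliability theory \cite{Barlow}, and it involves no power laws.

Self-similar statistics satisfy Eq.~(\ref{star}) with equality. A
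Gaussian field of variance $\sigma_\ell^2$ satisfies it because
$V=\chi[\xi-S\tanh(S\xi/\sigma_\ell^2)]/\sigma_\ell^2$. So does a
centered Gaussian multiplied by an independent lognormal factor of
growing width, as in refined similarity \cite{K62}. In that case
the density $\varpi$ of $\ln|g_\ell|$ is log-concave, being a
convolution of log-concave densities. It evolves with a uniform
drift $v$ and diffusivity $d\ge0$, so that
$V/\xi=v-d\,\partial\ln\varpi/\partial\ln\xi$ is nondecreasing.

The second result is as follows. {\it If Eq.~(\ref{star}) holds at
all scales, then $I_k\le S\,m_{k+1}/m_2$. If it holds only for
$\ell\le\ell_0$, then, whatever the statistics at larger scales,}
\begin{equation}
|\langle g^k\rangle|\le K\,S\,
\frac{\langle g^{k+1}\rangle}{\langle g^2\rangle},
\label{up}
\end{equation}
{\it where}
\begin{equation}
K=\frac1S\left[m_1(\tau_0)+\int_{\tau_0}^0m_1
\sup_{\xi\ge0}\frac{|r|}{C_+}\,d\tau\right].
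\label{K}
\end{equation}
The factor $K$ can be measured without solving for $h$.

The key step is to show that $h/\xi$ is nonincreasing. Return to
the problem on $|\xi|\le X$ and put $Z=h-\xi h'$. Using
$Z'=-\xi h''$ in Eq.~(\ref{h}), we obtain
\begin{eqnarray}
\partial_\tau Z&=&DZ''+\left(D'-\frac{2D}{\xi}-2V\right)Z'
\nonumber\\
&&+\,2\xi^2\,(V/\xi)'\,h' .
\end{eqnarray}
The last term is nonnegative. Further, $Z(0)=0$, $Z(X)=h(X)\ge0$,
and $Z\ge0$ initially because $\phi$ is concave. The argument of
(iii) then excludes a negative minimum; the singular coefficient
does no harm, since $Z'=0$ at an interior minimum. Thus
$(h/\xi)'=-Z/\xi^2\le0$. This property passes to $h_{\tau_0}$,
and also to $h$ if Eq.~(\ref{star}) holds at all scales.

Under the probability density $\xi^2P_+/m_2$, the function $h/\xi$
has mean $S/m_2$ and nonpositive covariance with $\xi^{k-1}$.
Therefore
\begin{equation}
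\int_0^\infty\xi^khP_+\,d\xi\le S\,m_{k+1}/m_2 ,
\label{cheb}
\end{equation}
which completes Eq.~(\ref{main2}). The same inequality holds for
$h_{\tau_0}$.

To obtain Eq.~(\ref{up}), let $\tilde C=C[h_{\tau_0}P_+]$, and let
$K(\tau)$ be Eq.~(\ref{K}) with upper limit $\tau$. By
Eq.~(\ref{low}), $C_+\le m_1\tilde C/S$. The two functions
$W=\pm C_--K(\tau)\tilde C$ are therefore nonpositive at $\tau_0$
and at $\xi=0$, and they satisfy $\partial_\tau W\le DW''$ as in
Eq.~(\ref{super}). Fact (iii) gives $|C_-|\le K\tilde C$.
Equations (\ref{mom}) and (\ref{cheb}) finish the proof.

If Eq.~(\ref{star}) fails, we may use Eq.~(\ref{jensen}) in the
last step. This gives, for every flow,
\begin{equation}
|\langle g^k\rangle|\le K\,S^{1/k}\langle g^{k+1}\rangle^{1-1/k}.
\label{upfree}
\end{equation}
The far tail may also be left out of the supremum in
Eq.~(\ref{K}). Let $B$ be the integral over $\tau$ of the supremum
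of $|r|$ on the omitted set. The same comparison gives
$|C_-|\le K\tilde C+B$. Using $|C_-|\le C_+$ above any level $X$,
we see that the bounds increase by at most $kBX^{k-1}$ plus the
contribution of $|g|>X$ to $\langle|g|^k\rangle$.

How large should $K$ be? Lumley's idea is that the relative
asymmetry at scale $\ell$ is of the order of $S/m_1$, the ratio of
the mean shear to the typical local gradient. The dimensional
estimate of $J_+=\partial_\tau C_+$ is $C_+/(\ell^2+\eta^2)$,
where $\eta$ is a viscous cutoff. We therefore express the idea as
the hypothesis
\begin{equation}
|r|\le c\,\frac{S}{m_1}\,\frac{C_+}{\ell^2+\eta^2},
\qquad \ell\le\ell_0,
\label{L}
\end{equation}
with $c$ and $m_1(\tau_0)/S$ bounded, and with $\ell_0/\eta$ at
most a power of $R_\lambda$. It implies
\begin{equation}
K\le\frac{m_1(\tau_0)}{S}+c\ln\left(1+\frac{\ell_0^2}{\eta^2}\right)
=O(\ln R_\lambda).
\end{equation}
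Asymmetry of this size may thus be generated at every scale
without altering the exponents in the upper bounds.

\subsection{Self-similar limit}
Suppose that, over a range of scales starting at $\ell_0$, we have
$r=0$ and $P_+=\rho^{-1}f(\xi/\rho)$, with $\rho=m_2^{1/2}$ and a
fixed shape $f$. Put $\rho_0=\rho(\tau_0)$ and
$\theta=\ln(\rho/\rho_0)$. The third result is that {\it in this
range}
\begin{equation}
\left|\frac{\langle g_\ell^k\rangle}{S\,m_{k+1}/m_2}-1\right|
\le\frac{\rho_0}{S}\,\delta_k(\theta),
\label{ss}
\end{equation}
{\it where $\delta_k$ depends only on $f$ and $k$, and tends to
zero as $\theta\to\infty$.} The asymmetry at $\ell_0$ is
arbitrary. All of it is forgotten except the mean shear.

For the proof, let $(\cdot,\cdot)$ be the inner product with
weight $f(z)$ on $z\ge0$, so that $\|z\|=1$. Put
$T(z)=\int_z^\infty\zeta f\,d\zeta$. Let ${\cal A}$ be the
self-adjoint operator defined by the closed quadratic form
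$\int_0^\infty TH'^2dz$. The domain of the form consists of all
locally absolutely continuous $H$ with $H(0)=0$ for which the norm
and the form are finite. For such $H$, exchanging integrals gives
\begin{equation}
\int_\zeta^\infty TH'\,dz=\int_\zeta^\infty zHf\,dz-T(\zeta)H(\zeta).
\label{stein}
\end{equation}
At $\zeta=0$ this says that ${\cal A}z=z$. Integrating the
Cauchy-Schwarz inequality $H(z)^2\le z\int_0^zH'^2$ against $f$
gives $\|H\|^2\le\int_0^\infty TH'^2dz$, with equality only for
$H\propto z$. (Inequalities of this kind are due to Chernoff and
Cacoullos \cite{Cacoullos}.) Hence ${\cal A}\ge1$, and the
eigenvalue 1 is simple. By the spectral theorem,
$U_\theta=\exp[\theta(1-{\cal A})]$ converges strongly to the
projection on $z$.

Let $H_0(z)$ be the value of $(\rho_0/S)P_-/P_+$ at $\xi=\rho_0z$
and $\tau=\tau_0$. Then $\|H_0\|\le\rho_0/S$ and $(H_0,z)=1$. Set
$H=U_\theta H_0$ and $F(\zeta,\theta)=((z-\zeta)_+,H)$. The
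function $(z-\zeta)_+$ lies in the domain of the form, so
Eq.~(\ref{stein}) gives
\begin{equation}
\partial_\theta F=F-\int_\zeta^\infty TH'\,dz
=TH+\zeta\,\partial_\zeta F .
\end{equation}
By Eq.~(\ref{C}), $D=\rho\,(\partial_\tau\rho)\,T/f$. Since
$\partial_\zeta^2F=Hf$, it follows that $SF(\xi/\rho,\theta)$
solves Eq.~(\ref{Ch}). It equals $C_-$ at $\tau_0$, and it tends
to zero uniformly at large $\xi$ because $\|H\|\le\|H_0\|$. By
(iii), it equals $C_-$ throughout the range. Consequently
\begin{equation}
\langle g_\ell^k\rangle=S\rho^{k-1}(z^k,H)
=S\rho^{k-1}(U_\theta z^k,H_0).
\end{equation}
With $a=(z^k,z)=m_{k+1}/\rho^{k+1}$, we obtain Eq.~(\ref{ss}),
where $\delta_k=\|U_\theta z^k-az\|/a$.

Starting from $h$ in place of $P_-/P_+$ proves the same limit for
$I_k$, with no condition on $r$. The upper bound in
Eq.~(\ref{main2}) is therefore attained asymptotically, for every
shape $f$. The constant in the lower bound cannot be raised
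either, as a Gaussian field with $s\to\infty$ shows.

\section{Odd moments in the $R_\lambda$-$S^*$ plane}
Experiments report moments about the mean. Let
$A_n=\langle|\partial u/\partial y|^n\rangle/\sigma^n$, so that
$A_n=M_n$ for even $n$. For $s\le1$, Minkowski's inequality gives
$|m_1/\sigma-A_1|\le s$, and $m_n/\sigma^n=A_n[1+O(s)]$ for
$n\ge2$. Differentiating the $k$th moment with respect to the
shift, and integrating from 0 to $s$, gives likewise
\begin{equation}
\langle g^k\rangle/\sigma^k=M_k+ksM_{k-1}[1+O(s)].
\end{equation}
The implied constants depend only on the order. Apart from a
factor $1+O(s)$ in each term, our bounds become
\begin{eqnarray}
M_k&\ge&s\left[\frac{K_-A_k}{A_1+s}-kM_{k-1}\right],
\label{Mlow}\\
|M_k|&\le&s\,[KM_{k+1}+kM_{k-1}].
\label{Mup}
\end{eqnarray}
The first requires $K_-\ge0$, and the second requires
Eq.~(\ref{star}) below $\ell_0$. The quantity controlled by
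Lumley's rate is thus $M_k/M_{k+1}$.

In the self-similar case, Eq.~(\ref{ss}) gives
$M_k=s[M_{k+1}-kM_{k-1}+o(1)]$. In particular,
\begin{equation}
M_3=s\,[M_4-3+o(1)].
\label{skew}
\end{equation}
This is Lumley's law with its coefficient, the excess flatness. It
refers to the filtered derivative, and to the derivative itself if
the shape persists down to $\ell=0$. If instead $r\le0$ and
Eq.~(\ref{star}) hold at all scales, expanding
$\langle g^3\rangle\langle g^2\rangle\le S\langle g^4\rangle$
gives an inequality valid at any shear and Reynolds number:
\begin{equation}
(1-3s^2)\,M_3\le s\,(M_4-3+2s^2).
\end{equation}

Now fix $S^*$, so that $s\sim R_\lambda^{-1}$, and suppose that
$A_n\sim R_\lambda^{\alpha_n}$ with $\alpha_3>0$ and
$\alpha_4<2$. The exponents are convex in $n$, with
$\alpha_0=\alpha_2=0$. Hence $-1<-\alpha_4/2\le\alpha_1\le0$ and
$\alpha_k-\alpha_{k-1}\ge\alpha_3$. If $K_-$ stays above a
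positive constant, the first term in Eq.~(\ref{Mlow}) dominates.
If Eqs.~(\ref{star}) and (\ref{L}) hold, $K$ contributes at most a
logarithm to Eq.~(\ref{Mup}). These two conditions give,
respectively, the two sides of
\begin{equation}
\alpha_k-\alpha_1-1\le\beta_k\le\alpha_{k+1}-1 ,
\label{window}
\end{equation}
where $\beta_k$ is any limit point of $\ln|M_k|/\ln R_\lambda$.
The lower end has the same form as the first-order exponents of
passive scalar models \cite{Antonov}.

The left inequality goes beyond the conclusion of Ref.~\cite{SSY}.
Consider intermittent flows with $r=0$. Their asymmetry
(\ref{tv}) is the least possible, and it vanishes as
$R_\lambda^{-1-\alpha_1}$. Yet Lumley's law fails for every $k$.
Since $\alpha_k\ge(k-2)\alpha_3$, every $M_k$ with
$k>2+1/\alpha_3$ diverges. For these moments to decay, asymmetry
of the opposite sign, $r<0$, would have to be generated somewhere.

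As an illustration, take the lognormal exponents
$\alpha_n=3\mu n(n-2)/16$ \cite{K62}, with the value $\mu=0.22$
found in isotropic turbulence \cite{BS}. Equation (\ref{window})
then gives the following intervals, with nothing fitted to shear
flow data.
\begin{center}
\begin{tabular}{cccl}
$k$ & lower end & upper end & reported \cite{SW}\\ \hline
3 & $-0.84$ & $-0.67$ & $\beta_3\approx-0.5$\\
5 & $-0.34$ & $-0.01$ & no decay\\
7 & $+0.49$ & $+0.98$ & growth
\end{tabular}
\end{center}
The observed sequence of decay, near constancy and growth is
reproduced. The reported skewness exponent lies above its
interval. This may be a finite Reynolds number effect: the local
slope of $s(M_4-3)$ is $-1+\alpha_4M_4/(M_4-3)$, or $-0.53$ for a
flatness of 10. We have not proved, however, that
Eq.~(\ref{skew}) remains accurate in intermittent flows.

The front model \cite{fronts} fits into this picture. Fronts of
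the postulated thickness, with jumps of order $u'$ and spacing of
the order of the large scale, give
$M_k\sim R_\lambda^{(k-5)/4}$. By Eqs.~(\ref{main1}) and
(\ref{jensen}), these are the smallest exponents compatible with
$\beta_3=-1/2$ when $K_\pm$ are positive and of order one. On the
other hand, Eq.~(\ref{window}) allows $\beta_3=-1/2$ to persist
only if $\alpha_4\ge1/2$, so data at higher Reynolds numbers can
tell the two descriptions apart. Even without Eq.~(\ref{star}),
Eqs.~(\ref{upfree}) and (\ref{L}) show that the skewness decays
whenever $\alpha_4<1/2$.

To describe the whole plane, take the reference case in which
$r=0$, Eq.~(\ref{star}) holds at all scales, and the $A_n$ do not
depend on $S^*$. The density is nearly symmetric when
$S^*\ll R_\lambda^{1+\alpha_1}$. Within that region, $M_k$ is
small when $S^*\ll R_\lambda^{1-\alpha_{k+1}}$ and large when
$S^*\gg R_\lambda^{1+\alpha_1-\alpha_k}$. The single threshold on
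$S^*/R_\lambda$ in Ref.~\cite{SSY} is thus replaced by a separate
boundary for each order.

A better measure of anisotropy compares moments of the same order.
Equation (\ref{up}) gives
\begin{equation}
\frac{|\langle g^k\rangle|}{\langle|g|^k\rangle}\le
\frac{KS}{\sigma^2}\,\frac{m_{k+1}}{m_k}
\approx\frac{15}{2}\,KS^*\,\frac{m_{k+1}/m_k}{u'^2/\nu}.
\end{equation}
Here $m_{k+1}/m_k$ is the size of the gradients that dominate the
moment of order $k$. Under Eqs.~(\ref{star}) and (\ref{L}),
symmetry is restored at every order for which these gradients fall
short of $u'^2/\nu$ by a power of $R_\lambda$, even when $M_k$
diverges.

\section{Concluding remarks}
The mean shear is the first odd moment of the transverse
derivative, and filtering conserves it. As the distribution
broadens with decreasing scale, this fixed asymmetry is carried
into the tails. Equations (\ref{main1}) and (\ref{main2}) state
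how much of each higher odd moment arises in this way, and limit
what anisotropy generated along the cascade can add.

The inequalities follow from homogeneity and the regularity
assumed in Sec.~II, so they apply equally to a scalar with a mean
gradient. They address the mirror symmetry of one derivative, not
the isotropy of the full gradient tensor. We have not derived
Eq.~(\ref{star}), Eq.~(\ref{L}) or the positivity of $K_-$ from
the Navier-Stokes equations, and the exponents (\ref{window}) are
conditional on them. Each of these conditions involves only the
density of the filtered derivative and one conditional average,
and so can be tested on stored velocity fields. Such a test would
show how much of the measured odd moments is inherited.

\end{multicols}
\end{document}
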